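\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On Counting Duplicates: A Short Proof of the\\ Communication Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\alpha$ servers that hold at most $s$ items each and must decide whether the number of duplicated items is below $(1-\eps)C$ or above $(1+\eps)C$. Diakonikolas, Kane, Lee, Pittas, Woodruff, and Zhou showed that this takes $\Omega(\alpha s)$ bits of communication when $C<4/\eps^2$, and $\Omega\left(\frac{\alpha s}{C\eps^2}\right)$ bits otherwise. Their proof composes the information lower bounds for Gap-Hamming and for multiparty set disjointness. We give a short proof that uses no earlier communication lower bound and no composition theorem. Its tools are the rectangle property, basic properties of entropy, and the inequalities of Cauchy--Schwarz and Chebyshev. The main step reveals the inputs of two players in opposite orders, which expresses what a transcript knows about their inner product through a sum of orthogonal terms.
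\end{abstract}

\section{Introduction}
Suppose that each of $\alpha$ servers stores a subset of a universe $[N]$. An item is a \emph{duplicate} if at least two servers store it. Counting duplicates is closely tied to counting distinct elements: if no item is stored three times, then the two counts add up to the total size of the sets.

Woodruff and Zhang~\cite{WZ14} determined the worst-case communication needed to approximate the number of distinct elements. Diakonikolas, Kane, Lee, Pittas, Woodruff, and Zhou~\cite{DKL} showed that much less suffices when there are few \emph{pairwise collisions}, where a collision is an item together with two servers that store it. Their main lower bound~\cite[Theorem~1.5]{DKL} concerns approximately counting duplicates, and it underlies their hardness result for distinct elements with few collisions.

This lower bound is a common generalization of two classical ones. With a constant number of duplicates it gives the linear bound for set disjointness~\cite{KS92,Raz92,BJKS04}. With a linear number it gives the linear bound for Gap-Hamming~\cite{CR12,Vid12,She12}. Accordingly, the proof in~\cite{DKL} plants a multiparty disjointness instance in every coordinate of a Gap-Hamming instance. It imports the information complexity of Gap-Hamming (see~\cite{BGPW16}), analyzes the inner problem with the Hellinger distance and direct sum machinery of~\cite{BJKS04}, and joins the two by the method of~\cite{WZ12}.

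The recent gap-majority lemma of Sawettamalya and Yu~\cite{SY26} offers a more modular route. It converts a protocol for the gap majority of $t$ copies of a balanced function, with information cost $I$, into a protocol for one copy with information cost $I/t+O(1)$. That route still has two substantial parts: the direct sum theorem for conditional variance behind the lemma, and the information lower bound for disjointness. This leads to the following question.
\begin{quote}
\emph{Can the hardness of counting duplicates be proved directly, without composing two problems?}
\end{quote}

\subsection{Our Contributions}
We give a direct and self-contained proof of~\cite[Theorem~1.5]{DKL}, in a form that covers every universe size. Throughout, let
\[m=\min\left(N,\lfloor\alpha s/2\rfloor\right),\]
which is the largest number of duplicates that an input can have.

\begin{theorem}\label{thm:main}
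Fix any constant $\gamma>0$. Let $\alpha\ge2$ players each hold at most $s$ items of $[N]$, and let $C\ge1$ and $\eps\in(0,1)$ satisfy $(1+\eps)C\le(1-\gamma)m$. A protocol that distinguishes fewer than $(1-\eps)C$ duplicates from more than $(1+\eps)C$ duplicates with probability at least $\frac23$ must communicate
\[\Omega\left(\frac{m}{1+C\eps^2}\right)\]
bits. For $N=\Omega(\alpha s)$, this is $\Omega(\alpha s)$ if $C<\frac4{\eps^2}$ and $\Omega\left(\frac{\alpha s}{C\eps^2}\right)$ if $C\ge\frac4{\eps^2}$.
\end{theorem}

The statement spells out two conditions on the parameters that are left implicit in~\cite{DKL}. Neither can be dropped.

First, the universe size is written there as $N=\Omega(s)$, while the hard instance occupies $\Omega(\alpha s)$ coordinates. The dependence on $\alpha$ is necessary. For $C=1$, the players can announce their set sizes, report a duplicate if the total exceeds $N$, and otherwise send all their items. This costs $O((\alpha+N)\log N)$ bits, which is $o(\alpha s)$ when $\alpha=s$ and $N=O(s)$.

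Second, the problem is vacuous if $(1+\eps)C\ge m$, and it can be easy just below that point. For $\alpha=2$, $N=2s$, $C=s-1$, and $\eps=\frac1{2s}$, it is solved by testing whether the two sets are equal and of size $s$.

We derive Theorem~\ref{thm:main} from the following bound for two players.

\begin{theorem}\label{thm:two}
Let $1\le C\le\frac n{200}$ and $0\le g<C$. Suppose Alice holds $A\subseteq[n]$ and Bob holds $B\subseteq[n]$. A protocol that distinguishes $|A\cap B|<C-g$ from $|A\cap B|>C+g$ with probability at least $\frac23$ must communicate $\Omega\left(\frac{nC}{C+g^2}\right)$ bits, even under the promise $|A\cap B|\le22C$.
\end{theorem}

The consequence for distinct elements, corresponding to~\cite[Theorem~1.4]{DKL}, follows as well. Write $F_0(S)$ for the number of distinct items in a dataset $S$.

\begin{corollary}\label{cor:fzero}
Let $\alpha\ge2$, $N\ge3n$, and $1000\max(1,\eps n)\le C\le2n$. Consider datasets $S$ with $n\le F_0(S)\le2n$ and at most $C$ pairwise collisions. A protocol that computes a $(1+\eps)$-approximation to $F_0(S)$ on such datasets with probability at least $\frac23$ must communicate $\Omega\left(\min\left(n,\frac{C}{\eps^2n}\right)\right)$ bits.
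\end{corollary}

The minimum with $n$ is needed, since two players with $N=3n$ can exchange their entire inputs using $O(n)$ bits.

\paragraph{Paper organization.}
Section~\ref{sec:fzero} deduces Corollary~\ref{cor:fzero} from Theorem~\ref{thm:two}. Section~\ref{sec:game}, which contains the whole of the main argument, proves Theorem~\ref{thm:two}. Section~\ref{sec:dup} deduces Theorem~\ref{thm:main}.

\subsection{Preliminaries}
We write $[n]=\{1,\ldots,n\}$, $x_{<i}=(x_1,\ldots,x_{i-1})$, and $y_{>i}=(y_{i+1},\ldots,y_n)$. Entropy $H$ is measured in bits. Two random variables are \emph{orthogonal} if their product has expectation zero.

\paragraph{Communication complexity.}
Protocols may use public and private randomness and any number of rounds. Their cost is the worst-case total number of bits sent. In a two-player protocol, the output is determined by the transcript and the public randomness. Our multiparty bounds hold in the coordinator model used in~\cite{DKL}, where we take player $\alpha$ to be the coordinator, and also when all messages are written on a shared blackboard. We use two textbook facts.

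\begin{fact}[Rectangle property, e.g.,~\cite{KN97}]\label{fact:rect}
A deterministic two-player protocol of cost $c$ has at most $2^c$ transcripts, and the input pairs producing any one transcript form a product set. Hence independent inputs remain independent given the transcript.
\end{fact}

\begin{fact}[Entropy of a sign]\label{fact:sign}
A $\{-1,1\}$-valued random variable with mean $u$ has entropy at most $1-u^2/2$.
\end{fact}

Indeed, as a function of $u$, the entropy has value $1$ and slope $0$ at the origin, and its second derivative is $-1/((1-u^2)\ln2)\le-1$.

\subsection{Technical Overview}
The number of players matters little, because Alice and Bob can each simulate half of them. We therefore describe the two-player argument, along with the origins of its ideas.

\paragraph{Bounding a derivative.}
We let each item be a duplicate independently with probability $p$, while the distribution of each player's own set stays fixed. We show that the acceptance probability of a $c$-bit protocol has derivative $O(\sqrt{c/p})$ in $p$. One integration then handles both regimes of Theorem~\ref{thm:main} at success probability $\frac23$. Passing from a first-order bound to a bound on distinguishing advantage is familiar from the coin problem~\cite{Agr20}, and Girish, Sinha, Tal, and Wu~\cite{GSTW23} used it for Gap-Hamming.

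\paragraph{Hiding the overlap.}
Alice and Bob receive random subsets of two hidden sets $U$ and $V$, selected by sign vectors $x$ and $y$. The overlap $U\cap V$ is about a $4p$ fraction of the universe. A transcript creates total squared bias $O(c)$ in the signs, and only an $O(p)$ fraction of it falls on the overlap. This follows the idea of Razborov's disjointness proof~\cite{Raz92}, in which the overlap is a single item. Our Lemma~\ref{lem:overlap} plays the role of the cut-and-paste analysis of AND in~\cite{BJKS04}.

\paragraph{Orthogonality in place of composition.}
The derivative is proportional to the correlation between the output and $\sum_{i\in U\cap V}x_iy_i$. Let $u_i$ be the mean of $x_i$ given the hidden sets, the transcript, and Alice's \emph{earlier} signs. Define $v_i$ in the same way from Bob's \emph{later} signs. Subtracting $(x_i-u_i)(y_i-v_i)$ from the $i$th term leaves the correlation unchanged. The resulting terms are orthogonal, with second moments at most $\E[u_i^2+v_i^2]$, so Cauchy--Schwarz finishes the proof. This step, Lemma~\ref{lem:orth}, replaces both the Gap-Hamming bound and the composition argument.

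Conditioning on $(x_{<i},y_{>i})$ is a standard device in direct sum proofs~\cite{BBCR10}. Measuring what a transcript reveals about a sum by second moments is central to~\cite{BGW20,SY26}. For $U=V=[n]$, our correlation bound is the known $O(\sqrt c)$ bound that~\cite{GSTW23} prove using martingales in Gaussian space. Hadar, Liu, Polyanskiy, and Shayevitz~\cite{HLPS19} obtained a closely related Fisher information bound from strong data processing inequalities. Our contribution is the orthogonal decomposition. It proves such a bound in a few lines and charges it to individual coordinates, so that it can be restricted to the overlap.

\section{Distributed Distinct Element Estimation}\label{sec:fzero}
We begin with the short application to distinct elements, assuming Theorem~\ref{thm:two}. Later sections do not depend on it.

\begin{proof}[Proof of Corollary~\ref{cor:fzero}]
Given $A,B\subseteq[n]$, Alice and Bob pad their sets to size exactly $n$, using two disjoint pools of new items. They act as players $1$ and $2$, and any other players hold nothing. The dataset has $|A\cap B|$ pairwise collisions and $F_0(S)=2n-|A\cap B|$. Whenever $|A\cap B|\le C$, the protocol therefore estimates $|A\cap B|$ within $g=2\eps n$ with probability at least $\frac23$.

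Let $C'=C/400$. Then $1\le C'\le n/200$, $g<C'$, and $22C'\le C$. Comparing the estimate with $C'$ and announcing the result solves the problem of Theorem~\ref{thm:two} with parameters $(n,C',g)$. The announcement costs one bit. This at most doubles the cost, since neither player's own set always determines the answer. Finally, $\frac{nC'}{C'+g^2}=\Omega\left(\min\left(n,\frac C{\eps^2n}\right)\right)$.
\end{proof}

\section{Two-Player Lower Bound}\label{sec:game}
In this section we prove Theorem~\ref{thm:two}. We first define the input distributions.

\begin{definition}[The distribution $\mu_p$]
Let $0\le p\le\frac1{16}$. Draw $U,V\subseteq[n]$ by placing each item independently in both sets, only in $U$, only in $V$, or in neither, with respective probabilities $4p$, $\frac12-4p$, $\frac12-4p$, and $4p$. Draw $x,y\in\{-1,1\}^n$ uniformly, independently of each other and of $(U,V)$. Alice and Bob receive only
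\[A=\{i\in U:x_i=1\}\qquad\text{and}\qquad B=\{i\in V:y_i=1\},\]
respectively.
\end{definition}

Thus the items are independent, and each lies in both $A$ and $B$, only in $A$, only in $B$, or in neither, with respective probabilities
\begin{equation}\label{eq:cells}
p,\qquad\tfrac14-p,\qquad\tfrac14-p,\qquad\tfrac12+p.
\end{equation}

Fix $p\in(0,\frac1{16}]$ and a deterministic protocol of cost $c$, with transcript $\Pi$ and output $f\in\{0,1\}$. Let $W=(U,V)$. Once $W$ is fixed, $A$ depends only on $x$ and $B$ only on $y$. By Fact~\ref{fact:rect}, $x$ and $y$ are therefore independent given $(W,\Pi)$, and we may define
\begin{equation}\label{eq:bias}
\begin{aligned}
u_i&=\E[x_i\mid W,\Pi,x_{<i}]=\E[x_i\mid W,\Pi,x_{<i},y],\\
v_i&=\E[y_i\mid W,\Pi,y_{>i}]=\E[y_i\mid W,\Pi,x,y_{>i}].
\end{aligned}
\end{equation}
For the same reason,
\begin{equation}\label{eq:indep}
\text{given $(W,\Pi,x_{<i},y_{>i})$, the signs $x_i,y_i$ are independent with means $u_i,v_i$.}
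\end{equation}

We call $w_i=u_i^2+v_i^2$ the \emph{weight} of item $i$. The total weight is controlled by the communication.

\begin{lemma}\label{lem:entropy}
$\E\sum_{i\in[n]}w_i\le2c$.
\end{lemma}
\begin{proof}
We have $H(x,y\mid W)=2n$ and $H(\Pi)\le c$. By the chain rule and Fact~\ref{fact:sign},
\[2n-c\le H(x,y\mid W,\Pi)\le\sum_i\big(H(x_i\mid W,\Pi,x_{<i})+H(y_i\mid W,\Pi,y_{>i})\big)\le2n-\frac12\,\E\sum_iw_i.\qedhere\]
\end{proof}

Next, the protocol cannot concentrate its weight on the overlap.

\begin{lemma}\label{lem:overlap}
$\E\sum_{i\in U\cap V}w_i\le64p\cdot\E\sum_{i\in[n]}w_i$.
\end{lemma}
\begin{proof}
Fix $i$, and fix the membership of all other items in $U$ and $V$. Write $\E_{UV}$, $\E_U$, and $\E_V$ for expectations in the three experiments where $i$ lies in both sets, only in $U$, and only in $V$. Let $\tau=(\Pi,x_{<i},y_{>i})$, and let $u,v$ be the functions of $\tau$ that give $u_i,v_i$ in the first experiment.

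Removing $i$ from $V$ has the same effect on the players' inputs as setting $y_i=-1$. Hence the law of $(\tau,x_i)$ in the second experiment is its law in the first, conditioned on $y_i=-1$. This event has probability $\frac12$, and by~\eqref{eq:indep} it has probability $\frac{1-v}2$ given $(\tau,x_i)$. So the conditioning multiplies the probability of $\tau$ by $1-v$ and preserves the mean of $x_i$ given $\tau$. Together with the symmetric argument, this gives
\[\E_U[u_i^2]=\E_{UV}[(1-v)u^2],\qquad\E_V[v_i^2]=\E_{UV}[(1-u)v^2].\]
Since $u,v\in[-1,1]$,
\[(u-v)^2=\big((1-v)u-(1-u)v\big)^2\le4(1-v)u^2+4(1-u)v^2.\]
Moreover, $\E_{UV}[uv]=\E_{UV}[x_iy_i]=0$ by~\eqref{eq:indep}. Therefore
\[\E_{UV}[w_i]=\E_{UV}[(u-v)^2]\le4\,\E_U[w_i]+4\,\E_V[w_i].\]
Now average over the membership of the other items. The events $i\in U\setminus V$ and $i\in V\setminus U$ are disjoint and each has probability at least $\frac14$, so $\E[w_i\mid i\in U\cap V]\le16\,\E[w_i]$. Multiply by $\Pr[i\in U\cap V]=4p$ and sum over $i$.
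\end{proof}

We now come to the main step. The weight on the overlap bounds the correlation between the output and the inner product there.

\begin{lemma}\label{lem:orth}
$\left(\E\left[f\cdot\sum_{i\in U\cap V}x_iy_i\right]\right)^2\le\E\sum_{i\in U\cap V}w_i$.
\end{lemma}
\begin{proof}
Condition on $W$, and put $z_i=x_iy_i$ and $\zeta_i=(x_i-u_i)(y_i-v_i)$. By~\eqref{eq:bias},
\[\E[\zeta_i\mid\Pi,x_{<i},y]=0\qquad\text{and}\qquad\E[\zeta_i\mid\Pi,x,y_{>i}]=0.\]
The first identity makes $\zeta_i$ orthogonal to $f$, and to $z_j$ and $\zeta_j$ for $j<i$. The second makes it orthogonal to $z_j$ and $\zeta_j$ for $j>i$. The $z_i$ are independent uniform signs, so the differences $z_i-\zeta_i$ are pairwise orthogonal.

By~\eqref{eq:indep}, both $\E[z_i\zeta_i]$ and $\E[\zeta_i^2]$ equal $\E[(1-u_i^2)(1-v_i^2)]$. Thus
\[\E[(z_i-\zeta_i)^2]=\E[1-(1-u_i^2)(1-v_i^2)]\le\E[w_i].\]
Averaging over $W$ and applying Cauchy--Schwarz with $|f|\le1$, we obtain
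\[\Big(\E\Big[f\sum_{i\in U\cap V}z_i\Big]\Big)^2=\Big(\E\Big[f\sum_{i\in U\cap V}(z_i-\zeta_i)\Big]\Big)^2\le\E\Big[\Big(\sum_{i\in U\cap V}(z_i-\zeta_i)\Big)^2\Big]\le\E\sum_{i\in U\cap V}w_i.\qedhere\]
\end{proof}

Let $P(p)$ be the probability that the protocol outputs $1$ under $\mu_p$. This is a polynomial in $p$, and the three lemmas together bound its derivative.

\begin{lemma}\label{lem:deriv}
For $0<p\le\frac1{16}$, we have $|P'(p)|\le12\sqrt{c/p}$.
\end{lemma}
\begin{proof}
For $a,b\in\{-1,1\}$, let $f_i(a,b)$ be the expected output when $i$ is put in $A$ exactly if $a=1$, $i$ is put in $B$ exactly if $b=1$, and the other items are drawn as in $\mu_p$. By~\eqref{eq:cells}, the probability of the pattern $(a,b)$ has derivative $ab$. The product rule gives
\[P'(p)=\sum_i\sum_{a,b}ab\,f_i(a,b)=\sum_i4\,\E[f\,x_iy_i\mid i\in U\cap V]=\frac1p\,\E\Big[f\sum_{i\in U\cap V}x_iy_i\Big].\]
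By Lemmas~\ref{lem:orth}, \ref{lem:overlap}, and~\ref{lem:entropy}, it follows that $(pP'(p))^2\le128pc$.
\end{proof}

It remains to choose two values of $p$ and integrate between them.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $h=g+10\sqrt C\le11C$, and set
\[p_0=\frac{\max(0,C-h)}n,\qquad p_1=\frac{C+h}n\le\frac{12C}n<\frac1{16}.\]
For $p\le p_1$, the size $D=|A\cap B|$ under $\mu_p$ is binomial with mean $np$ and variance at most $12C$. By Chebyshev's inequality, $|D-np|<10\sqrt C$ with probability at least $\frac78$. For $p=p_1$ this event implies $C+g<D\le22C$. For $p=p_0$ it implies $D<C-g$; note that if $p_0=0$, then $D=0$.

Let the output $1$ indicate a large intersection. A correct protocol outputs $1$ with probability at least $\frac78\cdot\frac23=\frac7{12}$ under $\mu_{p_1}$, and at most $\frac5{12}$ under $\mu_{p_0}$. By averaging, we can fix its randomness so that $P(p_1)-P(p_0)\ge\frac16$. Since $p_1-p_0\le2h/n$ and $p_1\ge C/n$, Lemma~\ref{lem:deriv} yields
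\[\frac16\le24\sqrt c\,(\sqrt{p_1}-\sqrt{p_0})\le24\sqrt c\cdot\frac{p_1-p_0}{\sqrt{p_1}}\le48h\sqrt{\frac c{nC}}.\]
Hence $c\ge\frac{nC}{(288h)^2}=\Omega\left(\frac{nC}{C+g^2}\right)$.
\end{proof}

\section{Application to Duplication Detection}\label{sec:dup}
In this section we pass from two players to $\alpha$ players. Let $n=\min(N,\lfloor\alpha/2\rfloor s)$. Alice can split a subset of $[n]$ among half of the players, and Bob can do the same with the other half. For $C\le n/200$, Theorem~\ref{thm:two} with $g=\eps C$ then gives Theorem~\ref{thm:main} on a blackboard at once. The version below also adds fixed duplicates, to reach the full range of $C$. When $\alpha\ge3$, it keeps the coordinator's input fixed, so that its choice of recipients carries no information.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\gamma\le\frac13$. Let the \emph{owners} of item $i\in[m]$ be players $2i-1$ and $2i$, reduced modulo $\alpha$ into $[\alpha]$. Each player owns at most $s$ items, and we give items only to their owners. Call an item \emph{free} if $\alpha=2$ or if player $\alpha$ does not own it. A free item has one odd-numbered and one even-numbered owner. Player $\alpha$ owns $\lfloor2m/\alpha\rfloor$ items, so at least $m/3$ items are free.

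At least one bit must be sent. Indeed, if the player producing the output holds all the items it owns, the number of duplicates can still be either $0$ or $m$. We may therefore assume $m\ge K(1+C\eps^2)$ for a large constant $K=K(\gamma)$. Let $n=\lfloor\gamma m\rfloor$. For large enough $K$, we have $n\ge400$ and $\eps C=\sqrt{C\cdot C\eps^2}\le m/\sqrt K<n/400$. Set
\[r=\max\left(0,\left\lceil C-\tfrac n{200}\right\rceil\right),\qquad C'=C-r.\]
Either $C'=C\le\frac n{200}$, or $\frac n{400}\le C'\le\frac n{200}$. In both cases $1\le C'\le\frac n{200}$, $\eps C<C'$, and $C'=\Theta(C)$.

Identify $[n]$ with $n$ free items. Since $r\le C\le m-n$, we can choose $r$ other items and give each to both of its owners. Given $A,B\subseteq[n]$, Alice gives each item of $A$ to its odd-numbered owner, and Bob gives each item of $B$ to its even-numbered owner. There are exactly $r+|A\cap B|$ duplicates.

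Alice now simulates the odd-numbered players and Bob the even-numbered ones, using public randomness and sending each other every message. Both always know who speaks next. In the coordinator model with $\alpha\ge3$, this is because both know the coordinator's input. Announcing the output takes one more bit, which at most doubles the cost. They thereby distinguish $|A\cap B|<C'-\eps C$ from $|A\cap B|>C'+\eps C$. By Theorem~\ref{thm:two}, the cost is
\[\Omega\left(\frac{nC'}{C'+\eps^2C^2}\right)=\Omega\left(\frac m{1+C\eps^2}\right).\qedhere\]
\end{proof}

\section{Conclusion}
Both regimes of the lower bound for counting duplicates follow from one estimate: the acceptance probability of a $c$-bit protocol changes at rate $O(\sqrt{c/p})$ with the density $p$ of duplicates. The estimate comes from an entropy count, a comparison on a single item, and an orthogonal decomposition. The lower bounds for set disjointness and Gap-Hamming are not needed as ingredients, and after padding they are special cases of Theorem~\ref{thm:two}.

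\end{document}
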